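\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem~\ref{thm:A}}
\newtheorem*{theoremB}{Theorem~\ref{thm:B}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\DeclareMathOperator{\diam}{diam}

\title[Injective non-conical limit points]{Injective non-conical limit points and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a word-hyperbolic group with a non-elementary convergence action, free of accidental parabolics, on a compact metric space $(Z,d)$. Jeon, Kapovich, Leininger and Ohshika proved that if a Cannon-Thurston map $\partial G\to Z$ exists and is not injective, then some non-conical limit point has exactly one pre-image. We give a short proof which uses only the dynamics of $G$ on $\partial G$ and on $Z$. Take any point with more than one pre-image and close up its orbit in the metric $\sup_{g\in G}d(gz,gw)$. We show that a generic point of this closure is non-conical and has one pre-image.
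\end{abstract}

\maketitle

\section{Introduction}

Conical limit points entered the theory of Kleinian groups through the description of geometric finiteness by Beardon and Maskit~\cite{BeMa}. They can be defined from the dynamics at infinity alone, and so they make sense for the convergence groups of Gehring and Martin~\cite{GeMa} and Tukia~\cite{Tu94}. When a word-hyperbolic group $G$ acts on its own boundary $\partial G$, every point is conical. Other convergence actions of $G$ can behave differently. The classical example, due to Cannon and Thurston~\cite{CT}, is the fiber group of a closed hyperbolic $3$-manifold fibering over the circle. There the circle $\partial G$ maps equivariantly onto the sphere $\partial\mathbb H^3$, and uncountably many pairs of points are identified. We use the general terminology of~\cite{JKLO}.

\begin{defn}\label{D:CT}
A \emph{Cannon-Thurston map} for a convergence action of a word-hyperbolic group $G$ on a compact metrizable space $Z$ is a continuous $G$-equivariant map $i\colon\partial G\to Z$.
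\end{defn}

A conical limit point has only one pre-image under such a map. This was shown in increasing generality by M.~Kapovich~\cite{K95}, by Leininger, Long and Reid~\cite{LLR}, and by Gerasimov~\cite{Ger12}. The main theorem of Jeon, Kapovich, Leininger and Ohshika \cite[Theorem~C]{JKLO} says that the converse fails whenever $i$ is not injective and there are no accidental parabolics. The purpose of this paper is to give a simpler proof of that theorem.

The argument in \cite{JKLO} takes place in a Cayley graph. Recurring subwords are extracted from a geodesic whose ends are identified by $i$, and high powers of them are spliced into an infinite local geodesic. The endpoint of this path is shown to be a point of injectivity by bounding how long periodic local geodesics can follow geodesics with identified ends. Its image is shown to be non-conical by means of a separately proved characterization of conical limit points. We know of no other proof in this generality, although \cite{JKLO} mentions an argument of Bowditch for a class of Kleinian groups.

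We replace all of these steps by a category argument. Fix a compatible metric $d$ on $Z$ and put
\[
D(z,w)=\sup_{g\in G}d(gz,gw).
\]
This is a complete $G$-invariant metric in which conical limit points are isolated. Our first result shows that one non-discrete orbit is enough to produce the points we want.

\begin{theor}\label{thm:A}
Let $i\colon\partial G\to Z$ be a Cannon-Thurston map for a non-elementary convergence action of a word-hyperbolic group $G$. Suppose that $p\in i(\partial G)$ is not isolated in $(Gp,D)$, and let $Y$ be the closure of $Gp$ in $(Z,D)$. Then $Y$ consists of non-conical limit points, and those with exactly one pre-image form an uncountable dense $G_\delta$ subset of $(Y,D)$.
\end{theor}

We then check that, in the absence of accidental parabolics, any point with more than one pre-image can serve as $p$. This gives the main result.

\begin{theor}[{cf.\ \cite[Theorem~C]{JKLO}}]\label{thm:B}
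Let $i\colon\partial G\to Z$ be a Cannon-Thurston map for a non-elementary convergence action of a word-hyperbolic group $G$ on a compact metrizable space $Z$. If the action has no accidental parabolics and $i$ is not injective, then there is a non-conical limit point $z\in Z$ with $|i^{-1}(z)|=1$. In fact there are uncountably many.
\end{theor}

The work closest to ours in method is a recent preprint of C.~Yang~\cite{Yang}. The metric $D$ is familiar in topological dynamics (see for example~\cite{GM}), and Yang brought it to convergence groups under the name \emph{orbit uniform metric}. Building on Gerasimov's visibility theory~\cite{Ger09}, he shows that a limit point has a $D$-discrete orbit exactly when it is conical or bounded parabolic. From this and the completeness of $D$ he deduces that a geometrically infinite action has uncountably many non-conical limit points, extending results of Bishop~\cite{Bis} and of C.~Yang and W.~Yang~\cite{YY}. Lemma~\ref{L:metric} below, and the idea of finding non-conical points in a perfect subset of $(Z,D)$, should be credited to~\cite{Yang}.

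Uncountability does not imply Theorem~\ref{thm:B}, since the points with several pre-images may already be uncountable, as they are in~\cite{CT}. We add two short arguments. One shows that points with small fibers are dense in $Y$. The other shows directly, with no visibility theory, that a point with two pre-images is recurrent for $D$. Apart from Baire's theorem, the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} quote only the standard facts listed in Section~\ref{S:basic}. In Section~\ref{S:par} we combine Theorem~\ref{thm:A} with Yang's criterion to describe what happens when parabolics are allowed.

\section{Definitions and basic facts}\label{S:basic}

\subsection{Convergence groups}

Let a group $G$ act by homeomorphisms on a compact metrizable space $Z$.

\begin{defn}[Convergence action]
A sequence $(g_n)$ of distinct elements of $G$ is a \emph{convergence sequence}, with \emph{repelling point} $c$ and \emph{attracting point} $c'$, if $g_nz\to c'$ uniformly for $z$ in compact subsets of $Z\setminus\{c\}$. The action is a \emph{convergence action} if every sequence of distinct elements has a convergence subsequence. It is \emph{non-elementary} if $G$ is infinite and every nonempty invariant subset of $Z$ has at least three points.
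\end{defn}

\begin{defn}[Conical limit point]
A point $z\in Z$ is \emph{conical} if it is the repelling point of a convergence sequence $(g_n)$ such that $g_nz$ converges to a point other than the attracting point.
\end{defn}

We recall two facts about convergence actions from \cite{Tu94,Bow99}. A non-elementary action has a unique minimal nonempty closed invariant subset, its \emph{limit set} $\Lambda$, whose elements are the \emph{limit points}. An element $h$ of infinite order is either \emph{parabolic}, with one fixed point, or \emph{loxodromic}, with two. In the loxodromic case $(h^n)_{n\ge1}$ is a convergence sequence whose repelling and attracting points are the two fixed points, and passing to $h^{-1}$ interchanges them.

For word-hyperbolic groups we need the following; see \cite{Bow99,Tu98} for (1) and \cite[Chapter~8]{GH} for (2).

\begin{prop}\label{P:hyp}
Let $G$ be an infinite word-hyperbolic group.
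\begin{enumerate}
\item The boundary $\partial G$ is nonempty, compact and metrizable. The action of $G$ on it is a convergence action for which every point is conical, and it is minimal if $|\partial G|\ge3$.
\item Every infinite subgroup of $G$ contains an element of infinite order. Each element $h$ of infinite order is loxodromic on $\partial G$; we write $h^-,h^+\in\partial G$ for its repelling and attracting points.
\end{enumerate}
\end{prop}

\subsection{Cannon-Thurston map}

\begin{conv}
From now on $G$ is a word-hyperbolic group with a non-elementary convergence action on a compact metric space $(Z,d)$, and $i\colon\partial G\to Z$ is a Cannon-Thurston map. Diameters in $\partial G$ refer to a fixed compatible metric $\rho$. An \emph{accidental parabolic} is an element of infinite order which is parabolic on $Z$.
\end{conv}

The set $i(\partial G)$ is nonempty, closed and invariant, so it has at least three points and contains $\Lambda$. The nonempty closed invariant set $i^{-1}(\Lambda)$ is then all of $\partial G$, by minimality. Thus $i(\partial G)=\Lambda$.

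\section{Orbit closures}

The formula $D(z,w)=\sup_{g}d(gz,gw)$ defines a metric on $Z$. Clearly $D\ge d$, and $G$ acts on $(Z,D)$ by isometries.

\begin{lem}[{cf.\ \cite{Yang}}]\label{L:metric}
The space $(Z,D)$ is complete, and every conical point is isolated in it.
\end{lem}

\begin{proof}
A $D$-Cauchy sequence $(z_n)$ has a $d$-limit $z$. For every $g\in G$,
\[
d(gz_n,gz)=\lim_{m\to\infty}d(gz_n,gz_m)\le\sup_{m\ge n}D(z_n,z_m),
\]
so $D(z_n,z)\to0$. If $z$ is conical, there are elements $g_n$ and points $z_+\ne z_-$ with $g_nz\to z_+$ and $g_nw\to z_-$ for all $w\ne z$. Hence $D(z,w)\ge d(z_+,z_-)>0$ for all $w\ne z$.
\end{proof}

\begin{theoremA}
Suppose that $p\in i(\partial G)$ is not isolated in $(Gp,D)$, and let $Y$ be the closure of $Gp$ in $(Z,D)$. Then $Y$ consists of non-conical limit points, and those with exactly one pre-image form an uncountable dense $G_\delta$ subset of $(Y,D)$.
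\end{theoremA}

\begin{proof}
We give $Y$ the metric $D$, so that it is complete. Since $G$ acts by isometries, no point of $Gp$ is isolated in $Gp$. Therefore $Y$ has no isolated points, and by Lemma~\ref{L:metric} it has no conical points. A $d$-closed set is $D$-closed, so $Y\subseteq i(\partial G)=\Lambda$.

For $\varepsilon>0$ let
\[
U_\varepsilon=\{y\in Y\mid \diam i^{-1}(y)<\varepsilon\}.
\]
The points of $Z$ whose fiber has diameter at least $\varepsilon$ form the image of the compact set
\[
\{(x,x')\in\partial G\times\partial G\mid i(x)=i(x'),\ \rho(x,x')\ge\varepsilon\}
\]
under $(x,x')\mapsto i(x)$. This image is $d$-closed, so $U_\varepsilon$ is open in $Y$.

To see that $U_\varepsilon$ is dense, fix $q\in Gp$ and $r>0$. The ball $B=\{y\in Gq\mid D(y,q)<r\}$ is infinite, so there are distinct $g_n\in G$ with $g_nq\in B$. We may assume that $(g_n)$ is a convergence sequence on $\partial G$, with repelling point $c$. Choose $y\in B$ different from $i(c)$. The fiber $i^{-1}(y)$ is compact and misses $c$, so the diameter of $i^{-1}(g_ny)=g_n\,i^{-1}(y)$ tends to $0$. Thus $g_ny\in U_\varepsilon$ for large $n$, while
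\[
D(g_ny,q)\le D(g_ny,g_nq)+D(g_nq,q)=D(y,q)+D(g_nq,q)<2r.
\]
Hence the closure of $U_\varepsilon$ contains $Gp$, and so equals $Y$.

The points of $Y$ with exactly one pre-image form the set $\bigcap_{k\ge1}U_{1/k}$. By Baire's theorem this is a dense $G_\delta$, and it is uncountable because $Y$ has no isolated points.
\end{proof}

\section{Injective, non-conical limit points}

It remains to find a non-discrete orbit.

\begin{theoremB}
If there are no accidental parabolics and $i$ is not injective, then uncountably many non-conical limit points $z\in Z$ satisfy $|i^{-1}(z)|=1$.
\end{theoremB}

Fix distinct points $a,b\in\partial G$ with $i(a)=i(b)$, and call their common image $p$. The first lemma rests on the observation that a convergence sequence has only one repelling point, so it must contract near at least one of any two distinct points.

\begin{lem}\label{L:recurrent}
For every $r>0$, infinitely many $g\in G$ satisfy $D(gp,p)<r$.
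\end{lem}

\begin{proof}
Since $a$ is conical in $\partial G$, there are distinct $g_n\in G$ with $g_na\to a'$ and $g_nb\to b'$, where $a'\ne b'$. By continuity of $i$, the points $g_np$ converge in $(Z,d)$ to $q:=i(a')=i(b')$.

We claim that $D(g_np,q)\to0$. Otherwise, along a subsequence, there are $\varepsilon>0$ and $h_n\in G$ with
\[
d(h_ng_np,h_nq)\ge\varepsilon.\tag{$*$}
\]
No element occurs infinitely often among the $h_n$, because $d(g_np,q)\to0$. So we may assume that $(h_n)$ is a convergence sequence on $\partial G$, with repelling point $c$ and attracting point $c'$. One of $a',b'$ differs from $c$, and by symmetry we take it to be $a'$. Then $h_n\to c'$ uniformly on a neighborhood of $a'$, so both $h_ng_na$ and $h_na'$ tend to $c'$. Applying $i$, both $h_ng_np$ and $h_nq$ tend to $i(c')$ in $(Z,d)$. This contradicts $(*)$ and proves the claim.

Consequently, for a fixed large $m$ and all $n\ge m$, we have $D(g_m^{-1}g_np,p)=D(g_np,g_mp)<r$.
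\end{proof}

The hypothesis on parabolics is used only in the next lemma, a standard observation (compare \cite[Section~2]{JKLO}).

\begin{lem}\label{L:stabilizer}
If there are no accidental parabolics, then the stabilizer of $p$ is finite.
\end{lem}

\begin{proof}
Otherwise some $h$ of infinite order fixes $p$, and $h$ is loxodromic on $Z$. Inverting $h$ if necessary, we may assume that its repelling point in $Z$ is $p$ and its attracting point is $q\ne p$. For every $x\in\partial G\setminus\{h^-\}$ we have
\[
h^ni(x)=i(h^nx)\to i(h^+).
\]
Taking $x\in\{a,b\}\setminus\{h^-\}$ gives $i(h^+)=p$. Since $|i(\partial G)|\ge3$, we can also take $x$ with $i(x)\notin\{p,i(h^-)\}$, and this gives $i(h^+)=q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{L:recurrent} and~\ref{L:stabilizer}, every $D$-ball about $p$ contains infinitely many points of $Gp$. Now apply Theorem~\ref{thm:A}.
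\end{proof}

\section{Actions with parabolics}\label{S:par}

Theorem~\ref{thm:A} makes no assumption about parabolics, and this leads to a necessary and sufficient condition. Nothing above depends on this section. Assume that $Z=\Lambda$. A point $p$ is \emph{bounded parabolic} if its stabilizer is infinite, contains no loxodromic element, and acts cocompactly on $Z\setminus\{p\}$. The action is \emph{geometrically finite} if every point is conical or bounded parabolic. We quote the following from Yang's preprint \cite[Corollary~1.4]{Yang}: the orbit $Gp$ is $D$-discrete if and only if $p$ is conical or bounded parabolic.

\begin{cor}
Suppose that $Z=\Lambda$. A non-conical point with exactly one pre-image under $i$ exists if and only if the action on $Z$ is not geometrically finite.
\end{cor}

\begin{proof}
If the action is not geometrically finite, then by Yang's result some orbit is not $D$-discrete, and Theorem~\ref{thm:A} applies. If it is geometrically finite, then any non-conical point $p$ is bounded parabolic. By Proposition~\ref{P:hyp}(2), $p$ is then the unique fixed point in $Z$ of some element $h$ of infinite order. Since $h$ fixes $i(h^-)$ and $i(h^+)$, both equal $p$, and so $|i^{-1}(p)|\ge2$.
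\end{proof}

\end{document}
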